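\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\def\Rr{{\mathbb R}}
\def\Zz{{\mathbb Z}}
\def\Ff{{\mathbb F}}
\def\Bb{{\mathbb B}}
\def\MM{{\mathcal M}}
\def\DD{{\mathcal D}}
\def\leq{\leqslant}
\def\geq{\geqslant}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\begin{document}

\title[Convex sets and \v Cech complexes of spheres]
{On Borsuk--Ulam theorems, convex sets and \v Cech complexes of spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a continuous map from the unit sphere in $\Rr^n$ to $\Rr^k$. How far apart can two finite sets be chosen, if the convex hulls of their images are to meet? We give the exact answer for all $k\leq n(n+3)/2-2+2^{\lfloor\log_2n\rfloor}$. The main step identifies the first new homotopy type of the \v Cech complex of the sphere. It is a sphere of dimension $n(n+3)/2-2$, born at radius $\pi/2$ and dying at radius $\pi-\arccos(1/n)$. For odd maps we extend the circle theorem of Adams, Bush and Frick to all dimensions, and show that Crabb's function $\delta(m,n)$ obeys a Weyl law.
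\end{abstract}
\maketitle

\section{Introduction}

We shall prove a sharp Borsuk--Ulam theorem for maps into a Euclidean space whose dimension is quadratic in that of the sphere. Throughout, $n\geq2$ and $S=S(\Rr^n)$ is the unit sphere with its geodesic metric $d$. The integer $r\geq1$ is defined by $2^r\leq n<2^{r+1}$, and
$$D=n(n+3)/2$$
is the dimension of the space of polynomial functions of degree at most $2$ on $S$.

\begin{thm}\label{main}
Let $f:S\to\Rr^k$ be continuous, and put
$$
\vartheta=\begin{cases}\pi/2&\text{if } n\leq k\leq D-2,\\
\arccos(1/n)&\text{if } D-1\leq k\leq D-2+2^r.\end{cases}
$$
Then there are subsets $X,Y\subseteq S$, of at most $k+1$ points each, such that $d(x,y)\geq\vartheta$ for all $x\in X$, $y\in Y$ and the convex hulls of $f(X)$ and $f(Y)$ intersect.

For each of these values of $k$ there is a map $f$ for which $\vartheta$ cannot be increased.
\end{thm}

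The second range depends on our principal result, proved in Sections 3 and 4. The \emph{\v Cech complex} $\check C(S;\varrho)$ is the nerve of the family of all open balls of radius $\varrho$ in $S$. For $\varrho\leq\pi/2$ it is homotopy equivalent to $S$, by the nerve theorem.

\begin{thm}\label{cech}
If $\pi/2<\varrho\leq\pi-\arccos(1/n)$, then
$$\check C(S;\varrho)\simeq S^{D-2},$$
and the inclusions between these complexes are homotopy equivalences.

The interval is maximal: the inclusion of any of these complexes in $\check C(S;\varrho')$ is null-homotopic as soon as $\varrho'>\pi-\arccos(1/n)$.
\end{thm}

Thus the spheres $S^1,S^2,S^3,S^4$ are followed by $S^3,S^7,S^{12},S^{18}$. The case of the circle is due to Adamaszek and Adams \cite{AA}. In higher dimensions Adams, Jauhari and Mallick \cite{AJM} bounded the connectivity in terms of coverings, but to my knowledge no homotopy type beyond $\pi/2$ had been identified. The first new homotopy type of the Vietoris--Rips thickening was found in \cite{AAF}; its equivariant topology is studied in \cite{LMW}.

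For $k<n$ the classical Borsuk--Ulam theorem provides $X=\{x\}$ and $Y=\{-x\}$. For $k\geq n$, Adams, Bush and Frick \cite{ABF,ABF2} and Crabb \cite{Crabb} kept the condition $Y=-X$. Equivalently, they took $f$ odd and sought a set $X$ of small diameter with $0$ in the convex hull of $f(X)$. Crabb showed that the best distance between $X$ and $-X$ is $\arccos(1/n)$ for the $2^r$ values $n\leq k\leq n-1+2^r$. Theorem \ref{main} shows that, once the condition $Y=-X$ is dropped, a right angle is available throughout a range of quadratic length. Crabb's angle then reappears, again for $2^r$ values of $k$.

The method also gives a result for odd maps. Its case $n=2$ is the circle theorem of \cite{ABF}.

\begin{thm}\label{odd}
Let $l\geq3$ be odd and $k<\binom{n+l-1}{l}$. For every continuous odd map $f:S\to\Rr^k$ there is a set $X\subseteq S$, of at most $k+1$ points and diameter at most $\pi-\pi/l$, such that the convex hull of $f(X)$ contains $0$.

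The bound on $k$ is best possible if $l=3$ and $n\leq5$, and if $l=5$ and $n=3$.
\end{thm}

For $l=3$ and $n=3,4$ this reaches $k=9,19$, whereas projective codes, as used in \cite{ABF2}, reach $k=5,11$. In Section 5 we also prove a Weyl law for the function $\delta(m,n)$ of \cite{Crabb}. These results on odd maps fall short of a determination of $\delta(m,n)$, which remains open. For general estimates of the related $\Zz/2$-index see \cite{FHMNV}.

Several ideas have precedents. Spheres of symmetric matrices arise from chains of subspaces in Vassiliev's work \cite{V}, and from pairs of orthogonal subspaces in \cite{OpenAI}. Deforming configurations to improve an extremal distance goes back to Katz \cite{Katz}; see also \cite{MW}. The examples in Section 2 use the method of \cite{DGS}, and the final Euler class computation follows \cite{Crabb}.

\section{Bernstein's inequality}

Let $\MM$ be the compact convex space of Borel probability measures on $S$, with the weak topology. For $0\leq c<1$ put
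$$
P_c=\{(\alpha,\beta)\in\MM\times\MM\mid\langle x,y\rangle\leq c\text{ for all }x\in\supp\alpha,\ y\in\supp\beta\}.
$$
This space is compact, being the zero set of $\iint(\langle x,y\rangle-c)_+\,d\alpha\,d\beta$. It carries the free involution $T(\alpha,\beta)=(\beta,\alpha)$. The word `equivariant' refers to $T$ and to the antipodal map on vector spaces. A continuous map $f:S\to\Rr^k$ determines the equivariant map
$$\Delta_f(\alpha,\beta)=\int f\,d\alpha-\int f\,d\beta.$$

\begin{lem}\label{limit}
Suppose that $\Delta_f$ has a zero in $P_{c'}$ for every $c'\in(c,1)$. Then there are sets $X,Y$, of at most $k+1$ points each, such that $\langle x,y\rangle\leq c$ on $X\times Y$ and the convex hulls of $f(X)$ and $f(Y)$ intersect.
\end{lem}

\begin{proof}
By compactness there is a zero $(\alpha,\beta)$ in $P_c=\bigcap P_{c'}$. The point $\int f\,d\alpha=\int f\,d\beta$ lies in the convex hulls of both $f(\supp\alpha)$ and $f(\supp\beta)$. Apply Carath\'eodory's theorem.
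\end{proof}

\begin{lem}\label{bern}
Let $V$ be a vector space of polynomial functions of degree at most $l$ on $S$ that contains no non-zero constant. Suppose that $l\geq2$ and $\cos(\pi/l)<c<1$. Then there is an equivariant map $\sigma:S(V)\to P_c$ such that $\Delta_q(\sigma(q))>0$ for all $q\in S(V)$.

If $V$ consists of odd functions, the two measures in $\sigma(q)$ are antipodal images of one another.
\end{lem}

\begin{proof}
Put $\hat q=(2q-\max q-\min q)/(\max q-\min q)$. On a great circle $\hat q$ is a trigonometric polynomial $u$ of degree at most $l$ with $|u|\leq1$. The Bernstein--Szeg\H o inequality \cite[Section 5.1]{BE} states that $(u')^2+l^2u^2\leq l^2$. Hence $\arcsin\hat q$ is $l$-Lipschitz on $S$.

For small $\eta>0$, let $s(q)\in\MM$ have density proportional to $(\hat q-\cos\eta)_+$. The supports of $s(q)$ and $s(-q)$ are at distance at least $(\pi-2\eta)/l$, and $q$ is larger on the first than on the second. Take $\sigma(q)=(s(q),s(-q))$.
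\end{proof}

Let $Q$ be the space of polynomial functions of degree at most $2$ on $S$ with mean zero, equipped with the $L^2$ inner product. Its dimension is $D-1$. If $k\leq D-2$, the odd map $\Delta_f\circ\sigma:S(Q)\to\Rr^k$ has a zero by the Borsuk--Ulam theorem. With Lemma \ref{limit}, this gives the existence statement of Theorem \ref{main} in the first range.

For Theorem \ref{odd}, take $V$ to be the space of homogeneous polynomials of degree $l$, which has dimension $\binom{n+l-1}{l}$. In the limit we obtain a zero $(\alpha,\beta)\in P_{\cos(\pi/l)}$ with $\beta$ antipodal to $\alpha$. Then $\int f\,d\alpha=0$, and $\supp\alpha$ has diameter at most $\pi-\pi/l$. Carath\'eodory's theorem supplies $X$.

The assertions of optimality follow from two examples.

\begin{ex}\label{quad}
Let $f$ be the inclusion $S\subseteq\Rr^n$. If $\alpha$ and $\beta$ have the same barycentre $w$, then $\iint\langle x,y\rangle\,d\alpha\,d\beta=|w|^2\geq0$. So some pair of points in their supports is at distance at most $\pi/2$.

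Next let $f$ be the evaluation map $S\to Q^*=Q$, and write $\Phi=\Delta_f$. Thus
$$\langle\Phi(\alpha,\beta),q\rangle=\int q\,d\alpha-\int q\,d\beta\qquad(q\in Q).$$
Suppose that $(\alpha,\beta)\in P_c$ is a zero of $\Phi$. The two measures have a common barycentre $w$ and a common second moment matrix $\Sigma$, of trace $1$. With $t=\langle x,y\rangle$,
\begin{equation}\label{lp}
0\leq\iint(c-t)(1+t)\,d\alpha\,d\beta=c-(1-c)|w|^2-\tr\Sigma^2\leq c-1/n.
\end{equation}
So \emph{$\Phi$ has no zero on $P_c$ if $c<1/n$}. These two maps show that $\vartheta$ is optimal in Theorem \ref{main}.
\end{ex}

\begin{ex}\label{cubic}
Let $f$ be the evaluation map to the dual of the space of homogeneous polynomials of odd degree $l$, and suppose that $\int f\,d\alpha=0$. Then odd polynomials in $t=\langle x,y\rangle$ of degree at most $l$ have integral zero against $\alpha\otimes\alpha$. The monic Gegenbauer polynomials $g_i(t)$ of $S$ have non-negative integrals \cite{DGS}.

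For $l=3$, the polynomial $(t+\frac12)(1-t)(t-\frac14)^2$ is non-negative on $[-\frac12,1]$. Its even part is
$$
-t^4+\tfrac3{16}t^2+\tfrac1{32}=-g_4-\Bigl(\frac6{n+4}-\frac3{16}\Bigr)g_2+\frac{(n-6)(n+14)}{32n(n+2)}.
$$
For $n\leq5$ the integral is negative, so $\supp\alpha$ has diameter greater than $2\pi/3$.

For $l=5$ and $n=3$ use $(t+0.81)(1-t)(t^2-0.4t-0.1)^2$. Its even part is
$$-t^6+0.698\,t^4-0.0272\,t^2+0.0081.$$
The coefficients of the Legendre polynomials of degrees $0,2,4,6$ are, to three places, $-0.004$, $-0.095$, $-0.152$, $-0.069$. So $t<-0.81<-\cos(\pi/5)$ for some pair of points in the support. This completes the proof of Theorem \ref{odd}.
\end{ex}

\section{Homotopical methods}

We first recall two complexes. For $0<c<1$, let $K_c$ be the simplicial complex of finite sets $X\subseteq S$ for which some $y\in S$ satisfies $\langle x,y\rangle<c$ for all $x\in X$. Taking $-y$ as the centre of a ball, we see that
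$$K_c=\check C(S;\pi-\arccos c).$$
Let $H_c$ be the cell complex whose cells are the products of pairs of simplices $X,Y$ with $\langle x,y\rangle<c$ on $X\times Y$. Interchanging the factors is a free involution.

These are the neighbourhood complex and the complex ${\rm Hom}(K_2,-)$ of the graph on $S$ defined by $\langle x,y\rangle<c$. For a finite graph, projection from the latter to the former is a homotopy equivalence \cite[Proposition 4.2]{BK}. Passing to the limit over finite subgraphs, we find that the first projection $H_c\to K_c$ is a homotopy equivalence.

Barycentric coordinates define an equivariant map $\iota:H_c\to P_c$. It carries each finite subcomplex into some $P_b$ with $b<c$.

For the opposite direction, let $M_b\subseteq\MM$ consist of the measures supported in some cap $\{x\mid\langle x,y\rangle\leq b\}$, $y\in S$. Given $0\leq b<c$, choose $\eta<(c-b)/2$ and a finite partition of unity $(\phi_i)$ on $S$, with $\phi_i$ supported within Euclidean distance $\eta$ of a point $x_i\in S$. The rule $\mu\mapsto\sum_i(\int\phi_i\,d\mu)\,x_i$ defines maps
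$$\psi:M_b\to K_c,\qquad\psi:P_b\to H_c,$$
of which the second is equivariant. Every vertex used by $\psi(\mu)$ is within $\eta$ of $\supp\mu$. So straight-line homotopies establish the following facts.

\smallskip\noindent
(a). Up to homotopy (equivariant, in the second case), $\psi$ is independent of the choices and compatible with inclusions.

\noindent
(b). The map $\iota\psi$ is equivariantly homotopic to the inclusion $P_b\to P_{b+2\eta}$.

\noindent
(c). On a finite subcomplex of $H_c$ that $\iota$ carries into $P_b$, the map $\psi\iota$ is homotopic to the inclusion.

\smallskip
The key observation is that a quadratic function separating two measures also tells us how to move them apart.

\begin{lem}\label{descent}
Let $0<c<1$, and let $E\subseteq\MM\times\MM$ be a compact $T$-invariant set on which $\Phi$ has no zero. For all sufficiently small $\kappa>0$, the inclusion
$$E\cap P_{c+\kappa}\to P_{c+\kappa}\setminus\Phi^{-1}(0)$$
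is equivariantly homotopic to a map with image in $P_{c-\kappa}$.
\end{lem}

\begin{proof}
For $(\alpha,\beta)\in E$ put $q=\Phi(\alpha,\beta)\in Q$ and $\tilde q=q-\frac12\int q\,d(\alpha+\beta)$. Choose $\gamma>0$ such that $\|q\|^2\geq4\gamma$ throughout $E$. Then $\int\tilde q\,d\alpha\geq2\gamma$ and $\int\tilde q\,d\beta\leq-2\gamma$.

Let $\alpha'$ and $\beta'$ be the probability measures proportional to $(\tilde q-\gamma)_+\alpha$ and $(-\tilde q-\gamma)_+\beta$. They depend continuously on $(\alpha,\beta)$. The straight-line homotopy to $(\alpha',\beta')$ does not enlarge supports. It keeps $\langle\Phi,q\rangle$ positive, and at its end
\begin{equation}\label{gap}
q(x)-q(y)\geq2\gamma\qquad(x\in\supp\alpha',\ y\in\supp\beta').
\end{equation}

There are a unique symmetric matrix $A$ of trace zero and a unique vector $w$ such that
$$q(x)=\langle Ax,x\rangle+(1+1/c)\langle w,x\rangle.$$
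For small $s\geq0$, move the points of the two supports by
$$
x_s=\frac{x+s(Ax+w)}{|x+s(Ax+w)|},\qquad y_s=\frac{y-s(Ay+w)}{|y-s(Ay+w)|}.
$$
Write $t=\langle x,y\rangle$. Since $A$ is symmetric, the terms $\langle Ax,y\rangle$ and $\langle x,Ay\rangle$ cancel, and
\begin{align*}
\frac{d}{ds}\Big|_{s=0}\langle x_s,y_s\rangle
&=-t\bigl(\langle Ax,x\rangle-\langle Ay,y\rangle\bigr)-(1+t)\langle w,x-y\rangle\\
&=-c\,(q(x)-q(y))+O(|t-c|).
\end{align*}
All estimates are uniform, because $A$ and $w$ are bounded on $E$. By \eqref{gap} there are $\epsilon,s_0>0$ such that, for $0\leq s\leq s_0$, we have $q(x_s)>q(y_s)$ and
$$
\langle x_s,y_s\rangle\leq\begin{cases}t-sc\gamma&\text{if }|t-c|\leq\epsilon,\\ c-\epsilon/2&\text{if }t\leq c-\epsilon.\end{cases}
$$
Let $\kappa\leq\min\{\epsilon/2,s_0c\gamma/2\}$ and $(\alpha,\beta)\in E\cap P_{c+\kappa}$. Pushing $\alpha'$ and $\beta'$ forward by these motions gives a homotopy in $P_{c+\kappa}\setminus\Phi^{-1}(0)$ that ends in $P_{c-\kappa}$. Interchanging $\alpha$ and $\beta$ changes the signs of $q$, $A$ and $w$, so both homotopies are equivariant.
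\end{proof}

Near $c=0$ a different argument is needed. Let $\DD$ be the set of pairs $p=(w,\Sigma)$, where $w\in\Rr^n$, $|w|\leq1$ and $\Sigma$ is a positive semi-definite $n\times n$ matrix of trace $1$. This is a convex body of dimension $D-1$, with interior point $o=(0,I/n)$. So $\partial\DD\cong S^{D-2}$.

\begin{lem}\label{small}
There is a map $\nu:\partial\DD\to M_0$ with the following property. For every $c\in(0,1)$ there is $b\in(0,c)$ such that the inclusion $M_b\to M_c$ is homotopic to a map that factors through $\nu$.
\end{lem}

\begin{proof}
To $p=(w,\Sigma)\in\DD$ attach the possibly degenerate ellipsoid
$$\mathcal E(p)=\{w+\Sigma z\mid|z|\leq1\}.$$
(Compare the second-order cone constraints of \cite{SZ}.) The least value of its support function is
$$\rho(p)=\min_{y\in S}\,\bigl(\langle w,y\rangle+|\Sigma y|\bigr).$$
The ellipsoid contains a vector of length at least $\|\Sigma\|\geq1/n$. So we can define $\nu(p)\in\MM$ by normalizing the measure $(|w+\Sigma z|-\frac1{2n})_+\,dz$ on the unit ball and pushing it forward by $z\mapsto(w+\Sigma z)/|w+\Sigma z|$.

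The map $\nu:\DD\to\MM$ is continuous. If $a\geq0$ and $\langle\,\cdot\,,y\rangle\leq a$ on $\mathcal E(p)$, then $\langle\,\cdot\,,y\rangle\leq2na$ on the support of $\nu(p)$. On $\partial\DD$ either $\Sigma$ is singular or $|w|=1$. In both cases $\rho\leq0$: take $y\in\ker\Sigma$ of the appropriate sign, or $y=-w$. Hence $\nu(\partial\DD)\subseteq M_0$.

Suppose that $\mu$ is supported in the cap $\langle x,y\rangle\leq b$. Let $p(\mu)=(w,\Sigma)$ consist of its first and second moments. For $|z|\leq1$,
$$\langle w+\Sigma z,y\rangle=\int(1+\langle z,x\rangle)\langle x,y\rangle\,d\mu\leq2b.$$
So $\rho(p(\mu))\leq2b$, and the straight-line homotopy from $\mu$ to $\nu(p(\mu))$ stays in $M_{4nb}$.

For $p\neq o$, let $p^*$ be the radial projection of $p$ from $o$ to $\partial\DD$. We claim that $\rho(p)\leq0$ implies $\rho\leq0$ on the segment $[p,p^*]$. If $\Sigma$ is singular then $p=p^*$. If $\Sigma$ is invertible, the condition $\rho(p)\leq0$ is equivalent to $|\Sigma^{-1}w|\geq1$. The points of the segment are
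$$(w_s,\Sigma_s)=(sw,\ s\Sigma+(1-s)I/n),\qquad s\geq1.$$
In a basis of eigenvectors of $\Sigma$, with eigenvalues $\lambda_i$, the coordinates of $\Sigma_s^{-1}w_s$ are $w_i/(\lambda_i-\frac1n+\frac1{ns})$. Their absolute values do not decrease with $s$ while $\Sigma_s$ is invertible. Since also $\rho(p^*)\leq0$, the claim follows.

Now $\rho(o)=1/n$, and the maximum of $\rho$ on $[p,p^*]$ is a continuous function of $p\neq o$. By compactness, for small enough $b$ the inequality $\rho(p)\leq2b$ implies that $p\neq o$ and that $\rho\leq c/(2n)$ on $[p,p^*]$. Require also $4nb\leq c$. Then the inclusion $M_b\to M_c$ is homotopic to $\mu\mapsto\nu(p(\mu))$, and hence to $\mu\mapsto\nu(p(\mu)^*)$.
\end{proof}

By \eqref{lp}, for $c\leq1/n$ the map $\Phi\iota$ has no zero on $H_c$. The next result therefore contains the first assertion of Theorem \ref{cech}, including the statement about inclusions.

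\begin{prop}\label{equiv}
For $0<c\leq1/n$, the map $\Phi\iota:H_c\to Q\setminus\{0\}$ is an equivariant homotopy equivalence.
\end{prop}

\begin{proof}
Put $u=\psi\nu:\partial\DD\to K_c$. Call $b\in[0,c)$ \emph{good} if the composite
$$P_b\xrightarrow{\ \psi\ }H_c\longrightarrow K_c$$
factors through $u$ up to homotopy. Any number in $[0,c)$ below a good number is good. The first projection carries $P_b$ into $M_b$, so all small $b$ are good by Lemma \ref{small}.

Let $b_0>0$ be the supremum of the good numbers, and suppose that $b_0<c$. Choose $b_1\in(b_0,c)$, and apply Lemma \ref{descent} at $b_0$ with $E=P_{b_1}$, as \eqref{lp} permits. For small $\kappa$, the identity of $P_{b_0+\kappa}$ is homotopic to a map into $P_{b_0-\kappa}$. Then $b_0+\kappa$ is good, a contradiction. So every $b<c$ is good.

Any map from a finite complex to $K_c$ lifts up to homotopy to a finite subcomplex of $H_c$. By (c), it therefore factors through $u$ up to homotopy. As $D-2\geq3$, it follows that $K_c$ is simply connected and that $u$ is surjective on integral homology. Thus $H_c$ is simply connected, and its reduced homology is cyclic and concentrated in degree $D-2$.

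Take $\sigma:S(Q)\to P_b$ from Lemma \ref{bern}, with $0<b<c$. By (b), $\Phi\iota\psi\sigma\simeq\Phi\sigma$ as maps to $Q\setminus\{0\}$. Since $\langle\Phi\sigma(q),q\rangle>0$, the latter is homotopic to the inclusion of $S(Q)$. So $\Phi\iota$ is surjective on $H_{D-2}$, and is therefore a homology isomorphism. By Whitehead's theorem it is a homotopy equivalence. Both involutions are free, so it is an equivariant homotopy equivalence.
\end{proof}

\section{Cohomological methods}

At $c=1/n$ the map $\Phi$ acquires zeros. Let $v_0,\ldots,v_n\in S$ be the vertices of a regular simplex. The uniform measures on $\{v_i\}$ and $\{-v_i\}$ form a point of $P_{1/n}$, and both have the same moments of degree at most $2$ as the uniform measure on $S$.

We use the symmetry introduced in \cite[Section 3]{Crabb}. Let $\tau$ be an orthogonal involution that interchanges $n-2^r$ disjoint pairs of vertices and fixes the others. Its fixed subspace $V_+$ has dimension $2^r$. The group $G={\rm SO}(V_+)$ acts on $\Rr^n$, trivially on $V_+^\perp$. The element $-1\in G$ acts as $\theta=-\tau$, and we write $-g$ for $g\theta$. The orthogonal group acts on $\MM$ and on $Q$, and $\Phi$ commutes with these actions.

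\begin{lem}\label{family}
There are a closed ball $\Bb\subseteq Q$ centred at $0$ and a map $Z:G\times\Bb\to P_{1/n}$ such that
$$\Phi Z(g,p)=p,\qquad Z(-g,-p)=TZ(g,p).$$
\end{lem}

\begin{proof}
For $a=(a_0,\ldots,a_n)\in S^{n+1}$ near $(v_i)$, consider the facet of the simplex $a$ opposite $a_j$. Let $b_j$ be its outer unit normal and $r_j$ its distance from $0$. Thus $\langle a_i,b_j\rangle=r_j$ for $i\neq j$. At $a=v$ we have $b_j=-v_j$ and $r_j=1/n$. Differentiating there and averaging over $i\neq j$ gives
$$\dot r_j=-\frac1n\Bigl\langle\sum_i\dot a_i,\,v_j\Bigr\rangle.$$
The vector $\sum\dot a_i$ is arbitrary. So the condition $r_0=\cdots=r_n$ defines a smooth manifold near $v$, with tangent space $\sum\dot a_i=0$.

Let $\mathcal Z$ be the product of this manifold with two open simplices of weights $(\lambda_i)$ and $(\lambda'_j)$. Its base point is $a=v$ with uniform weights. A point of $\mathcal Z$ determines the pair of measures $(\sum\lambda_i\delta_{a_i},\sum\lambda'_j\delta_{b_j})$.

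This pair lies in $P_{1/n}$. Indeed, $\langle a_j,b_j\rangle<0$. If $R$ is the common value of the $r_j$, then the simplex $a$ contains $-Ra_i$. So each barycentric coordinate of $0$ is at least $R/(1+R)$, and summing gives $R\leq1/n$.

We claim that $\Phi:\mathcal Z\to Q$ is a submersion at the base point. Suppose that $q\in Q$ is orthogonal to the image of the derivative. Varying the weights shows that $q$ is constant on $\{v_i\}$ and on $\{-v_i\}$. Both constants equal the mean of $q$, which is zero. So the linear part of $q$ vanishes, and $q(x)=\langle Ax,x\rangle$ for a symmetric $A$ with $\langle Av_i,v_i\rangle=0$ for all $i$.

The variation $\dot a_i=Av_i$ is then tangent to our manifold. It induces $\dot b_j=Av_j$, since these vectors are tangent to $S$ at $b_j$ and satisfy $\langle\dot a_i,b_j\rangle+\langle a_i,\dot b_j\rangle=0$. Along this variation the derivative of $\langle\Phi,q\rangle$ is $\frac4{n+1}\sum|Av_i|^2$. Hence $A=0$, proving the claim.

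The condition defining $\mathcal Z$ says that $\langle a_i,b_j\rangle$ is independent of $i\neq j$, and so it is symmetric in $a$ and $b$. After relabelling the vertices by $\tau$, the involution $T\theta$ therefore acts smoothly on a neighbourhood of the base point in $\mathcal Z$, fixing that point. Use the exponential map of an invariant metric to choose an invariant slice on which $\Phi$ is a local diffeomorphism. Its inverse gives a map $z:\Bb\to P_{1/n}$ with
$$\Phi z(p)=p,\qquad z(-(\theta\cdot p))=T\theta\,z(p).$$
Then $Z(g,p)=g\,z(g^{-1}\cdot p)$ has the required properties.
\end{proof}

Fix $\sigma:S(Q)\to P_b$ as in Lemma \ref{bern}, with $0<b<1/n$, and let $B(Q)$ be the closed unit ball of $Q$.

\begin{prop}\label{join}
For $1/n<c<1$ there is a map $Z':G\times B(Q)\to P_c$ such that $Z'(-g,-p)=TZ'(g,p)$ for all $g,p$, and $Z'(g,p)=\sigma(p)$ when $\|p\|=1$.
\end{prop}

\begin{proof}
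Apply Lemma \ref{descent} at $1/n$ to $E=Z(G\times\partial\Bb)$. It shows that $Z|G\times\partial\Bb$ is equivariantly homotopic, in $P_c\setminus\Phi^{-1}(0)$, to a map $Z_1$ into $P_{b'}$ for some $b'<1/n$. Put $Z_2(g,p)=\sigma(p/\|p\|)$.

The maps $\psi Z_1,\psi Z_2:G\times\partial\Bb\to H_{1/n}$ are equivariant. By (b), their composites with $\Phi\iota$ are both equivariantly homotopic to $(g,p)\mapsto p$ in $Q\setminus\{0\}$. By Proposition \ref{equiv}, $\psi Z_1$ and $\psi Z_2$ are equivariantly homotopic.

Applying $\iota$ and using (b) again, we find that $Z|G\times\partial\Bb$ is equivariantly homotopic to $Z_2$ in $P_c$. Attach this homotopy to $Z$ along a collar of $\partial\Bb$, and rescale the ball.
\end{proof}

\begin{proof}[Completion of the proof of Theorem \ref{cech}]
The proof of Proposition \ref{equiv} shows that $\psi\sigma:S(Q)\to H_{1/n}$ is a homotopy equivalence. Let $1/n<c<c'<1$. The map $Z'(1,\cdot)$ is a null-homotopy of $\sigma$ in $P_c$. So $\psi\sigma$ is null-homotopic in $H_{c'}$, and the inclusion $K_{1/n}\to K_{c'}$ is null-homotopic.
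\end{proof}

\begin{proof}[Completion of the proof of Theorem \ref{main}]
Let $k\leq D-2+2^r$ and $1/n<c<1$. By Lemma \ref{limit} it is enough to find a zero of $\Delta_f$ in $P_c$. Define $\Psi:G\times S(Q\oplus\Rr)\to\Rr^k$ by
$$
\Psi(g,(p,t))=\begin{cases}\Delta_fZ'(g,p)&\text{if }t\geq0,\\ \Delta_fZ'(-g,p)&\text{if }t\leq0.\end{cases}
$$
The two formulas agree at $t=0$. The map $\Psi$ is odd in $(p,t)$, and is unchanged when $(g,t)$ is replaced by $(-g,-t)$.

Let $L$ be the line bundle associated with the double cover $G\to G/\{\pm1\}$, and let $H$ be the Hopf bundle over the projective bundle $P(Q\oplus L)$. Then $\Psi$ is a section of $H\otimes\Rr^k$. Write $x=w_1(L)$ and $y=w_1(H)$. The projective bundle theorem gives
$$H^*(P(Q\oplus L);\Ff_2)=H^*(G/\{\pm1\};\Ff_2)[y]/(y^D+xy^{D-1}).$$
On $G/\{\pm1\}={\rm PSO}(\Rr^{2^r})$ we have $x^{2^r-1}\neq0$ \cite[Proposition A.1]{Crabb}. Hence
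$$y^{D-2+2^r}=x^{2^r-1}y^{D-1}\neq0.$$
So the mod $2$ Euler class $y^k$ of $H\otimes\Rr^k$ is non-zero, and $\Psi$ has a zero.
\end{proof}

When $n$ is a power of $2$, the second range in Theorem \ref{main} cannot be extended. We adapt the parity argument of \cite[Proposition 3.3]{Crabb}.

\begin{prop}\label{even}
If $n$ is even, there is a continuous map $f:S\to\Rr^{D-1+n}$ such that $\Delta_f$ has no zero in $P_{1/n}$.
\end{prop}

\begin{proof}
Let the two components of $f$ be the evaluation map to $Q^*$ and the map $x\mapsto\langle u,x\rangle^2x$, where $u\neq0$. At a zero $(\alpha,\beta)\in P_{1/n}$, equality holds in \eqref{lp}. So both barycentres vanish, and $\langle x,y\rangle\in\{-1,1/n\}$ on the product of the supports.

For $y\in\supp\beta$, the equation $\int\langle x,y\rangle\,d\alpha=0$ now gives $\alpha(\{-y\})=1/(n+1)$. The same holds with $\alpha$ and $\beta$ interchanged. Thus $\alpha$ is uniform on a regular simplex $\{a_i\}$, and $\beta$ is uniform on $\{-a_i\}$.

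The second component gives $\sum\langle u,a_i\rangle^2a_i=0$, so the numbers $\langle u,a_i\rangle$ have equal absolute values. There are an odd number of them and their sum is zero. They therefore all vanish, contradicting $u\neq0$.
\end{proof}

\section{Conclusion}

We collect the results in terms of two threshold functions.

\begin{defn}
Let $\gamma(k,n)$ be the least $c\in[-1,1]$ such that every continuous map $f:S\to\Rr^k$ admits finite sets $X,Y$, with $\langle x,y\rangle\leq c$ on $X\times Y$, for which the convex hulls of $f(X)$ and $f(Y)$ intersect.

Following \cite{Crabb}, for $m\geq1$ let $\delta(m,n)$ be the least $\delta$ such that every continuous odd map $f:S\to\Rr^{m+n-1}$ admits a finite set $X$, of diameter at most $\pi-\arccos\delta$, with $0$ in the convex hull of $f(X)$.

Both minima exist, by Carath\'eodory's theorem and compactness.
\end{defn}

\begin{thm}\label{summary}
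The functions $\gamma$ and $\delta$ satisfy the following.

\smallskip\noindent
{\rm (i).} $\gamma(k,n)=-1$ if $k<n$, and $\gamma(k,n)=0$ if $n\leq k\leq D-2$.

\smallskip\noindent
{\rm (ii).} $\gamma(k,n)=1/n$ if $D-1\leq k\leq D-2+2^r$ {\rm(Theorem \ref{main})}.

\smallskip\noindent
{\rm (iii).} $\gamma(k,n)>1/n$ if $n$ is even and $k\geq D-1+n$ {\rm(Proposition \ref{even})}.

\smallskip\noindent
{\rm (iv).} For $n=3,4,5$, we have $\delta(m,n)\leq1/2$ if and only if $m\leq7,16,30$, respectively. Also $\delta(m,3)\leq\cos(\pi/5)$ if and only if $m\leq18$ {\rm(Theorem \ref{odd})}.

\smallskip\noindent
{\rm (v).} Put $j=n-1$, and let $v$ be the volume of $S/\{\pm1\}$. There is a constant $\lambda_j\in[1,\infty)$ such that
$$m^{2/j}\,(1-\delta(m,n))\to\tfrac12(\lambda_jv)^{2/j}\quad\text{as }m\to\infty.$$
\end{thm}

In \cite[Section 4]{Crabb} the exponent in (v) was confined to $[1/j,2/j]$. Its value follows from the packing and covering arguments of \cite{ABF2}; the new point is the existence of the limit. The proof uses cutting and pasting in the manner of Gromov \cite{G}. It does not evaluate $\lambda_j$ for $j\geq2$.

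\begin{proof}
It remains to establish (v). For a compact set $C\subseteq\Rr^j$, let $N(C,\epsilon)$ be the least $k$ for which there is a continuous map $F:C\to\Rr^k$ with the following property. Whenever $A,B\subseteq C$ are finite, possibly empty, and at distance at least $\epsilon$, some linear form is positive on $F(A)$ and negative on $F(B)$.

Let $N^-(\epsilon)$ be the least $k$ for which there is a continuous odd map $f:S\to\Rr^k$ such that, for every finite $X$ with $d(X,-X)\geq\epsilon$, some linear form is positive on $f(X)$. By separation of convex sets, for $0<\epsilon<\pi/2$,
$$\arccos\delta(m,n)\geq\epsilon\iff m+n-1<N^-(\epsilon).$$
So it suffices to prove that $\epsilon^jN^-(\epsilon)\to\lambda_jv$ as $\epsilon\to0$.

Suppose that the relative interiors of compact sets $C_i$ cover $C$. Choose a subordinate partition of unity $(\chi_i)$ and optimal maps $F_i$ on the $C_i$. The map $(\chi_iF_i)_i$ shows that $N(C,\epsilon)\leq\sum N(C_i,\epsilon)$. In particular $N$ is finite, since $N(C,\epsilon)\leq1$ when $C$ has diameter less than $\epsilon$.

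For the unit cube $I^j$, any $\eta>0$ and any integer $M\geq1$, we obtain
$$N(I^j,\epsilon)\leq M^jN(I^j,M\epsilon/(1+\eta)).$$
Fix $\epsilon_0$ and take $M=\lceil(1+\eta)\epsilon_0/\epsilon\rceil$. Letting $\epsilon\to0$ and then $\eta\to0$, we see that $\epsilon^jN(I^j,\epsilon)$ converges to its infimum $\lambda_j$. An $\epsilon$-separated set must have linearly independent images, so $\lambda_j\geq1$.

Now fix a small $\eta>0$, and let $C_\pm$ be cubes of volume $(1\pm\eta)v$. Triangulate $S/\{\pm1\}$ so finely that each simplex lies in a chart whose distortion is much smaller than $\eta$. In these charts take cubical grids with a common, very small mesh. Consider the grid cubes inside the simplices, slightly shrunk, and the grid cubes meeting the simplices, slightly enlarged. Each family has total volume as close to $v$ as we wish.

Translate the first family so as to cover $C_-$. This gives compact sets $C_i$ whose relative interiors cover $C_-$, and $(1+\eta)$-bi-Lipschitz maps $g_i:C_i\to S$ for which the sets $\pm g_i(C_i)$ are pairwise disjoint. Given an optimal odd map $f$ for $\epsilon$, put $F=\sum\chi_i\cdot(f\circ g_i)$. If $A$ and $B$ are at distance at least $(1+\eta)\epsilon$ and $\epsilon$ is small, then
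$$X=\bigcup_i\bigl(g_i(A\cap C_i)\cup-g_i(B\cap C_i)\bigr)$$
satisfies $d(X,-X)\geq\epsilon$. A form positive on $f(X)$ is positive on $F(A)$ and negative on $F(B)$. Hence $N(C_-,(1+\eta)\epsilon)\leq N^-(\epsilon)$.

Translate the second family so that it lies disjointly in $C_+$. This gives compact sets $C_i\subseteq S$ such that the interiors of the $\pm C_i$ cover $S$, and $(1+\eta)$-bi-Lipschitz maps $g_i:C_i\to C_+$ with disjoint images. Choose continuous $\chi_i\geq0$, supported in the interior of $C_i$, with $\sum(\chi_i(x)+\chi_i(-x))>0$ everywhere. Given an optimal $F$ on $C_+$ for $\epsilon/(1+\eta)$, put
$$f(x)=\sum_i\bigl(\chi_i(x)F(g_i(x))-\chi_i(-x)F(g_i(-x))\bigr).$$
If $d(X,-X)\geq\epsilon$ and $\epsilon$ is small, the sets $A=\bigcup g_i(X\cap C_i)$ and $B=\bigcup g_i((-X)\cap C_i)$ are at distance at least $\epsilon/(1+\eta)$. A form positive on $F(A)$ and negative on $F(B)$ is positive on $f(X)$. Hence $N^-(\epsilon)\leq N(C_+,\epsilon/(1+\eta))$.

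Multiply both inequalities by $\epsilon^j$, and let $\epsilon\to0$ and then $\eta\to0$.
\end{proof}

\end{document}
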